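\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\dO}{\partial\Omega}
\newcommand{\av}{\operatorname*{av}}

\begin{document}
\title{Sharp rates in the large diffusion limit\\
for the heat equation with a dynamical boundary condition\\
on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We establish the large diffusion limit for the heat equation with a linear dynamical boundary condition on every uniformly Lipschitz domain, bounded or not. The error is estimated from both sides by the solution of one stationary Dirichlet problem. This identifies the domains in which every bounded interior datum is forgotten in the limit, and gives the exact rate for bounded domains, Lipschitz cones and exterior domains in all dimensions. For the half-space we find the sharp constant.
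\end{abstract}
\vspace{10pt}
Keywords: dynamical boundary condition, large diffusion limit, Lipschitz domain, rate of convergence

\section{Introduction}
Let $\Omega\subset\R^N$, $N\ge2$, be a domain with nonempty boundary and outer normal $\nu$. For $\eps>0$ and bounded measurable $\varphi$, $\varphi_b$, we study the problem
\begin{equation}\label{eq:1.1}
\left\{
\begin{array}{ll}
\eps\partial_tu_\eps-\Delta u_\eps=0, & x\in\Omega,\ t>0,\\[3pt]
\partial_tu_\eps+\partial_\nu u_\eps=0, & x\in\dO,\ t>0,\\[3pt]
u_\eps(x,0)=\varphi(x), & x\in\Omega,\\[3pt]
u_\eps(x,0)=\varphi_b(x), & x\in\dO.
\end{array}
\right.
\end{equation}
The goal is to determine how far $u_\eps$ is from the solution $u=u_0$ of
\begin{equation}\label{eq:1.2}
\left\{
\begin{array}{ll}
\Delta u=0, & x\in\Omega,\ t>0,\\[3pt]
\partial_tu+\partial_\nu u=0, & x\in\dO,\ t>0,\\[3pt]
u(x,0)=\varphi_b(x), & x\in\dO.
\end{array}
\right.
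\end{equation}

Convergence as $\eps\to0$ was proved by Gal \cite{Gal} for bounded domains and by Fila, Ishige and Kawakami \cite{FIK} for the half-space. Together with Lankeit \cite{FIKL1}, the latter authors found the optimal rate $\eps^{1/2}$ for the half-space, and for radial data outside a ball in $\R^3$. In \cite{FIKL2} they treated the exterior of a ball for $N\ge3$, with $\varphi=O(|x|^{2-N})$ and $\varphi_b\in C^{1,\theta}$. They obtained the rate $\eps^{1/2}$ for $N=3$. For $N\ge4$ they proved the upper bound $\eps^a$ for every $a<1$ and the lower bound $\eps^{N/2-1}$. Ishige, Katayama and Kawakami \cite{IKK1,IKK2} computed the fundamental solution in the half-space and derived optimal rates in several diffusion limits, also with surface diffusion. These results on unbounded domains rest on explicit kernels. Here we give an estimate which needs neither symmetry nor smoothness. It shows in particular that neither bound in \cite{FIKL2} is sharp for $N\ge4$.

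We assume throughout that $\Omega$ is \emph{uniformly Lipschitz}: there are $M\ge0$ and $r_0\in(0,\infty]$ such that, for each $\xi\in\dO$ and in suitable orthonormal coordinates, $\Omega$ coincides in $B(\xi,10^3(1+M)r_0)$ with the epigraph of an $M$-Lipschitz function. The factor in front of $r_0$ is only a normalization. If $\Omega$ is itself such an epigraph, we take $r_0=\infty$. We write $\sigma$ for surface measure and set
$$
d(x):={\rm dist}(x,\dO),\quad \Omega_r(x):=\Omega\cap B(x,r),\quad
\Gamma_r(x):=\dO\cap B(x,r),\quad \ell_\eps:=\min\{r_0,\eps^{-1}\},
$$
with $\ell_0:=r_0$.

Let $X_s$ be Brownian motion with generator $\Delta$, and let $\tau$ be its exit time from $\Omega$. For $z>0$ define
\begin{equation}\label{eq:1.3}
h(x):=\PP_x(\tau<\infty),\qquad Y_z(x):=\EE_x[1-e^{-z\tau};\,\tau<\infty].
\end{equation}
In analytic terms, $h$ is the smallest nonnegative harmonic function equal to $1$ on $\dO$, and $Y_z$ is the bounded solution of
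$$
zY-\Delta Y=zh\quad\mbox{in }\Omega,\qquad Y=0\quad\mbox{on }\dO.
$$
We have $h\equiv1$ if $N=2$, if $\Omega$ is bounded, or if $\Omega$ is an epigraph. In an exterior domain with $N\ge3$ we have $h\asymp(1+|x|)^{2-N}$, which is the decay assumed in \cite{FIKL2}.

\begin{definition}\label{Def}
Let $\eps\ge0$. A function $u_\eps\in C(\Ob\times(0,\infty))$ is a solution of \eqref{eq:1.1} (of \eqref{eq:1.2} if $\eps=0$) if the following conditions hold. On each bounded time interval, $u_\eps$ is bounded (by a multiple of $h$ if $\eps=0$). For each $t>0$, the function $U(t):=\int_0^tu_\eps(s)\,ds$ belongs to $H^1_{\rm loc}(\Ob)$ and
\begin{equation}\label{eq:1.4}
\eps\int_\Omega(u_\eps(t)-\varphi)\psi\,dx+\int_{\dO}(u_\eps(t)-\varphi_b)\psi\,d\sigma
+\int_\Omega\nabla U(t)\cdot\nabla\psi\,dx=0
\end{equation}
for all $\psi\in H^1(\Omega)$ with bounded support.
\end{definition}
A classical solution which has these bounds and takes its initial values in $L^1_{\rm loc}$ satisfies \eqref{eq:1.4}, by integration in time and Caccioppoli's inequality. Hence the definition covers the solutions in the half-space constructed in \cite{FIK}.

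We compare the worst error
$$
\cE_\eps(x,t):=\sup\big\{|u_\eps(x,t)-u(x,t)|\,:\,|\varphi|\le h,\ |\varphi_b|\le1\big\}
$$
with the quantities
$$
\Theta_\eps(x,t):=\sup_{\Omega_{\min\{t,r_0\}}(x)}Y_{\eps/t},\qquad
\rho_\eps(t):=\sup_{\xi\in\dO}\Theta_\eps(\xi,t).
$$
The main result is the following.

\begin{theorem}\label{T1}
For every $\eps\ge0$, $\varphi\in L^\infty(\Omega)$ and $\varphi_b\in L^\infty(\dO)$ there is a unique solution $u_\eps$, and $|u_\eps|\le\max\{\|\varphi\|_{L^\infty},\|\varphi_b\|_{L^\infty}\}$. Furthermore, let $\Lambda\ge1$, $\eps>0$ and $0<t\le\Lambda\ell_\eps$. Then the following assertions hold with positive constants depending only on $N$, $M$, $\Lambda$ (and on $\eta$ where indicated).
\begin{itemize}
\item[{\rm(a)}] For every $\eta\in(0,1)$ and $x\in\Ob$ with $d(x)\le\Lambda t$,
$$
c\,\Theta_\eps(x,t)\le\cE_\eps(x,t)\le C_\eta\,\Theta_\eps(x,t)^{1-\eta}.
$$
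The lower bound is realized by the data $(\varphi,\varphi_b)=(h,0)$. The upper bound holds for all $x\in\Ob$.
\item[{\rm(b)}] We have $\cE_\eps(x,t)\le C\big(Y_{\eps/t}(x)+\rho_\eps(t)h(x)\big)$ for all $x\in\Ob$, and
$$
c\,\rho_\eps(t)\le\sup_{d(x)\le\Lambda t}\cE_\eps(x,t)\le C\rho_\eps(t).
$$
\item[{\rm(c)}] If $\Omega$ is an epigraph, then assertion {\rm(a)} holds with $\eta=0$.
\end{itemize}
\end{theorem}
For $\eps<1$, every bounded time interval is covered by a suitable $\Lambda$. In a general domain, assertion (a) is false for $\eta=0$; see Remark~\ref{R2}.

\begin{corollary}\label{C1}
If $\varphi/h$ and $\varphi_b$ are bounded, then $u_\eps\to u$ locally uniformly in $\Ob\times(0,\infty)$ as $\eps\to0$. This convergence holds for all bounded data if and only if $h\equiv1$.
\end{corollary}

\begin{corollary}\label{C2}
Let $x_0\in\Omega$, and let $\mathcal K\subset\Ob\times(0,\infty)$ be compact. If $\dO$ is compact or $\Omega$ is an epigraph, then $\cE_\eps(x,t)\asymp Y_\eps(x_0)$, uniformly for $(x,t)\in\mathcal K$ and $\eps\in(0,1/2)$. In particular, $\cE_\eps(x,t)$ has the following exact order.
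\begin{itemize}
\item[{\rm(a)}] If $\Omega$ is bounded: $\eps$.
\item[{\rm(b)}] If $\R^N\setminus\Omega$ is bounded:
$$
\frac1{|\log\eps|}\ \ (N=2),\qquad \eps^{\frac12}\ \ (N=3),\qquad
\eps|\log\eps|\ \ (N=4),\qquad \eps\ \ (N\ge5).
$$
\item[{\rm(c)}] If $\Omega$ is both an epigraph and a cone, and $\beta>0$ is the degree of the positive homogeneous harmonic function vanishing on $\dO$:
$$
\eps^{\frac\beta2}\ \ (\beta<2),\qquad \eps|\log\eps|\ \ (\beta=2),\qquad \eps\ \ (\beta>2).
$$
\end{itemize}
In case {\rm(a)}, and in case {\rm(b)} with $N\ge3$, the upper bound is uniform in $x\in\Ob$.
\end{corollary}

In the half-space we obtain the constant as well, with no restriction on $x$, $t$ or $\eps$.
\begin{theorem}\label{T2}
Let $\Omega=\R^N_+$. For $x\in\Ob$, $t>0$ and $\eps>0$ set
$$
y:=(x_N+2t)\Big(\frac{\eps}{4t}\Big)^{\frac12},\qquad m:=1-e^{\eps(x_N+t)}\,{\rm erfc}(y).
$$
Then
\begin{equation}\label{eq:1.5}
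2m\le\cE_\eps(x,t)\le2m+2\eps(x_N+t).
\end{equation}
Consequently $\cE_\eps(x,t)\asymp\min\{1,y\}$ and $\cE_\eps(x,t)=4\pi^{-1/2}y+O(y^2)$, with absolute constants.
\end{theorem}
Thus the convergence in \cite{FIK} is uniform on $\partial\R^N_+\times(0,t_\eps)$, over all data bounded by $1$, exactly when $\eps t_\eps\to0$.

The main tool is a local estimate for the Robin problem with a complex parameter (Lemma~\ref{L2}). The use of such an estimate to bound a resolvent in the supremum norm follows the Masuda--Stewart method \cite{St}, and its proof is an iteration of Campanato type. Section~2 contains this estimate and the other auxiliary lemmata. Theorem~\ref{T1} is proved in Section~3, and the remaining results in Section~4.

\section{Preliminaries}
The constants $C,c>0$ may change from line to line. They depend only on $N$, $M$ and the parameters $\theta,\delta,p,\Lambda,A$ when these are present. We write $\av_E$ for the mean value over $E$. Conditions on $\partial_\nu$ are understood in the weak sense. A radius $r\le r_0$ is always finite.

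We fix a small $\kappa=\kappa(N,M)>0$. For $r\le r_0$, $x\in\Ob$ and $\xi\in\dO$ the following hold.
\begin{itemize}
\item $\Omega_r(x)$ contains a ball of radius $\kappa r$ at distance at least $\kappa r$ from $\dO$, and $B(\xi,r)\setminus\Ob$ contains a ball of radius $\kappa r$.
\item Two points of $\Omega_{6r}(x)$ at distance at least $\delta r$ from $\dO$ are joined by a Harnack chain of at most $C$ balls.
\item There is a truncated cylinder $Q_r(\xi)$, with Lipschitz character depending only on $N$ and $M$, such that $\Omega_{2\kappa r}(\xi)\subset Q_r(\xi)\subset\Omega_{r/2}(\xi)$.
\end{itemize}
We recall three properties of harmonic functions; see \cite{JK} for the first two and \cite{Da} for the third. All balls are centred at $\xi$, and $r\le r_0$.
\begin{itemize}
\item[(H$_1$)] If $v$ is harmonic in $\Omega_r$ and vanishes continuously on $\Gamma_r$, then
$\sup_{\Omega_s}|v|\le C(s/r)^{\alpha_1}(\av_{\Omega_r}|v|^2)^{1/2}$ for $s\le r/2$. Here $\alpha_1=\alpha_1(N,M)>0$.
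\item[(H$_2$)] (Carleson estimate and boundary Harnack principle.) Let $v_1,v_2\ge0$ be harmonic in $\Omega_r$ and vanish continuously on $\Gamma_r$. If $y\in\Omega_{\kappa r}$ and $d(y)\ge\kappa^2r$, then $v_1\le Cv_1(y)$ and $v_2(y)v_1\le Cv_1(y)v_2$ in $\Omega_{\kappa r}$.
\item[(H$_3$)] If $v\in C(\overline{Q_r})$ is harmonic in $Q_r$, then $\int_{Q_r}|v|^2\,dx\le Cr\int_{\partial Q_r}|v|^2\,d\sigma$.
\end{itemize}
By (H$_1$) for $1-h$ and Harnack's inequality, $h(y)\ge c$ if $\delta r\le d(y)\le r$ and $r\le r_0$. If $r_0=\infty$, then (H$_1$) with $r\to\infty$ gives $h\equiv1$.

\begin{lemma}\label{L1}
Let $\xi\in\dO$, $r\le r_0$, $v\in H^1(\Omega_r(\xi))$, and let $a,F,G\ge0$ be constants.
\begin{itemize}
\item[{\rm(i)}] If $v\ge0$, $-\Delta v\le0$ and $\partial_\nu v\le ar^{-1}v+G$ on $\Gamma_r$, then
$\sup_{\Omega_{\kappa r}}v\le C_a\big((\av_{\Omega_r}v^2)^{1/2}+rG\big)$.
\item[{\rm(ii)}] If $v\ge0$, $-\Delta v\ge0$ and $\partial_\nu v\ge-r^{-1}v$ on $\Gamma_r$, then
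$\av_{\Omega_{\kappa r}}v\le C\inf_{\Omega_{\kappa r}}v$.
\item[{\rm(iii)}] If $|\Delta v|\le F$ and $|\partial_\nu v|\le G$ on $\Gamma_r$, then
${\rm osc}_{\Omega_s}v\le C(s/r)^{\alpha_2}(\sup|v|+rG+r^2F)$ for $s\le r$. Here $\alpha_2=\alpha_2(N,M)>0$.
\end{itemize}
\end{lemma}
{\bf Proof.}
We flatten the boundary by the bi-Lipschitz map $(x',x_N)\mapsto(x',x_N-\gamma(x'))$, where $\gamma$ is the local graph function. A boundary term then has the form
$$
\int(bv+g)\psi\,dy'=-\int_{y_N>0}\partial_{y_N}[(bv+g)\psi]\,dy
$$
with bounded functions $b(y')$ and $g(y')$. After even reflection, the assertions are the interior estimates in \cite[Theorems 8.17, 8.18 and 8.22]{GT}.
$\Box$

\begin{lemma}\label{L2}
Let $\theta\in(\pi/2,\pi)$. There is $\alpha=\alpha(N,M,\theta)>0$ with the following property. Let $\xi\in\dO$, $|\arg\lambda|\le\theta$ and $|\lambda|^{-1}\le R\le r_0$. If a complex-valued $w\in H^1(\Omega_R(\xi))\cap C(\overline{\Omega_R(\xi)})$ satisfies $-\Delta w=f$ in $\Omega_R(\xi)$ and $\lambda w+\partial_\nu w=g$ on $\Gamma_R(\xi)$, then
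\begin{equation}\label{eq:2.1}
|w(\xi)|\le C\Big((|\lambda|R)^{-\alpha}\sup_{\Omega_R(\xi)}|w|+|\lambda|^{-1}\|g\|_{L^\infty}+R^2\|f\|_{L^\infty}\Big).
\end{equation}
\end{lemma}
{\bf Proof.}
After a dilation we have $|\lambda|=1\le R$. The Green potential $P$ of $f\chi_{\Omega_R}$ in $B(\xi,2R)$ satisfies $|P|+R|\nabla P|\le CR^2\|f\|_{L^\infty}$. Replacing $w$ by $w-P$, we may assume that $f=0$. Set
$$
G:=\|g\|_{L^\infty},\qquad J(r):=\Big(r^{-N}\int_{\Omega_r}|w|^2\,dx\Big)^{\frac12}.
$$
Let $r\le R$. We test the equation with $\zeta^2\bar w$, where $\zeta$ is a standard cut-off function for $B(\xi,r/2)\subset B(\xi,r)$. Since $|a+\lambda b|\ge c(a+b)$ for $a,b\ge0$, Young's inequality gives
$$
\int_\Omega\zeta^2|\nabla w|^2\,dx+\int_{\dO}\zeta^2|w|^2\,d\sigma\le C\big(r^{N-2}J(r)^2+r^{N-1}G^2\big).
$$
Let $\zeta_1$ be a continuous cut-off function for $B(\xi,\kappa r)\subset B(\xi,2\kappa r)$, and let $w_1$ be harmonic in $Q_r$ with boundary values $\zeta_1w$. By (H$_3$) and the last inequality,
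$$
\Big(r^{-N}\int_{Q_r}|w_1|^2\,dx\Big)^{\frac12}\le C\big(r^{-\frac12}J(r)+G\big).
$$
The function $w-w_1$ vanishes on $\Gamma_{\kappa r}$. Thus (H$_1$) yields, for $0<\vartheta\le\kappa/2$,
$$
J(\vartheta r)\le C\vartheta^{\alpha_1}J(r)+C\vartheta^{-\frac N2}\big(r^{-\frac12}J(r)+G\big).
$$
We first choose $\vartheta$ small and then $r_1\ge1$ large, so that
$$
J(\vartheta r)\le\tfrac12J(r)+CG\qquad\mbox{for }r_1\le r\le R.
$$
If $R\le r_1$, then \eqref{eq:2.1} is trivial. Otherwise we iterate until $r=\vartheta^jR\in[\vartheta r_1,r_1)$ and obtain
$$
J(r)\le CR^{-\alpha}\sup_{\Omega_R}|w|+CG,\qquad\alpha:=\frac{\log2}{|\log\vartheta|}.
$$
By Kato's inequality, $v=|w|$ satisfies $-\Delta v\le0$ and $\partial_\nu v\le v+G$. Lemma~\ref{L1}(i) now gives $|w(\xi)|\le C(J(r)+G)$, and \eqref{eq:2.1} follows.
$\Box$\vspace{5pt}

Let $S_1(s)$ be the Dirichlet heat semigroup of $\Omega$, and let $R_D(z)$ be its resolvent. For bounded continuous $b$ on $\dO$ put $Hb(x):=\EE_x[b(X_\tau);\tau<\infty]$. Then $Hb\in C(\Ob)$ is harmonic and $|Hb|\le h\sup|b|$. The Markov property gives
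\begin{equation}\label{eq:2.2}
S_1(s)h=\PP_\cdot(s<\tau<\infty),\qquad Y_z=zR_D(z)h=z\int_0^\infty e^{-zs}S_1(s)h\,ds.
\end{equation}
We shall use the maximum principle for $z-\Delta$, $z>0$, in the class of subsolutions which are bounded above.

\begin{lemma}\label{L3}
Let $k=1$ or $k=h$, and let $w\in C(\Ob)$ with $w/k$ bounded. If $zw-\Delta w=f$ in $\Omega$, where $z\ne0$ and $|\arg z|\le\theta<\pi$, then
$$
\|w/k\|_{L^\infty}\le C\Big(\sup_{\dO}|w|+|z|^{-1}\|f/k\|_{L^\infty}\Big).
$$
If $k=h$ and $\Delta w=0$, then $|w|\le h\sup_{\dO}|w|$.
\end{lemma}
{\bf Proof.}
Let $b=w|_{\dO}$. In the harmonic case $w(x)=\EE_x[w(X_{\min\{\tau,s\}})]$. Since $S_1(s)h\to0$ as $s\to\infty$, we get $w=Hb$.

For $|\arg\zeta|\le\theta/2$, the kernel of $S_1(\zeta)$ is bounded by $C|\zeta|^{-N/2}e^{-c|x-y|^2/|\zeta|}$; see \cite[Theorem 3.4.8]{Dv}. Extended by $1$, the function $k$ is superharmonic in $\R^N$, so its Gaussian averages do not exceed $k$. Hence $|S_1(\zeta)f|\le Ck\|f/k\|_{L^\infty}$. Integrating $e^{-z\zeta}S_1(\zeta)$ along the ray $\arg\zeta=-\frac12\arg z$, we obtain
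$$
|R_D(z)f|\le C|z|^{-1}k\|f/k\|_{L^\infty}.
$$
By the maximum principle, $v:=w-Hb$ satisfies $v=R_D(|z|)\big(f-zHb+(|z|-z)v\big)$. The resolvent identity turns this into $v=R_D(z)(f-zHb)$. Since $h\le k$, the lemma follows.
$\Box$\vspace{5pt}

In the next two lemmata $z>0$, $r\le r_0$, $Y:=Y_z$ and $\Theta(x):=\sup_{\Omega_r(x)}Y$. The function $\Theta$ is continuous, and $Y\le\Theta\le1$.

\begin{lemma}\label{L4}
For $y\in\Omega$ we have
\begin{equation}\label{eq:2.3}
Y(y)\ge c\,h(y)\min\{1,zd(y)^2\}.
\end{equation}
If $x\in\Ob$, $y\in\Omega_{4r}(x)$ and $d(y)\ge\delta r$, then
\begin{equation}\label{eq:2.4}
\sup_{\Omega_{4r}(x)}Y\le CY(y).
\end{equation}
In particular, for $x,x'\in\Ob$ with $|x-x'|\le3r$ and for $\xi\in\dO$,
\begin{equation}\label{eq:2.5}
\Theta(x')\le C\Theta(x),\qquad \Theta(\xi)\ge c\min\{1,zr^2\}.
\end{equation}
\end{lemma}
{\bf Proof.}
The resolvent $R_D(z)$ dominates the Dirichlet resolvent of $B(y,d(y))$, whose kernel with pole $y$ is radial. Thus \eqref{eq:2.2} and the mean value property of $h$ give \eqref{eq:2.3}.

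We have $0\le-\Delta Y\le zh$ and $Y\le h$. Let $B(y,2s)\subset\Omega$. In $B(y,3s/2)$, the function $Y$ is the sum of a nonnegative harmonic function and a potential with values between $0$ and $Ch(y)\min\{1,zs^2\}$. By Harnack's inequality and \eqref{eq:2.3},
\begin{equation}\label{eq:2.6}
\sup_{B(y,s)}Y\le C\inf_{B(y,s)}Y.
\end{equation}
The same decomposition in $\Omega_r(\xi)$, $\xi\in\dO$, together with (H$_2$) and \eqref{eq:2.3}, gives
$$
\sup_{\Omega_{\kappa r}(\xi)}Y\le CY(y')+C\min\{1,zr^2\}\le CY(y')
$$
for $y'\in\Omega_{\kappa r}(\xi)$ with $d(y')\ge\kappa^2r$. This and \eqref{eq:2.6} along a Harnack chain imply \eqref{eq:2.4}. For \eqref{eq:2.5}, we apply \eqref{eq:2.4} and \eqref{eq:2.3} at a point of $\Omega_r(x)$, respectively $\Omega_r(\xi)$, at distance at least $\kappa r$ from $\dO$.
$\Box$\vspace{5pt}

The proof of the next lemma adapts the comparison of nontangential and Brownian maximal functions in \cite{BGS}.
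\begin{lemma}\label{L5}
Let $0<p<1$. Then $H(\Theta^p)\le C\Theta^p$ in $\Ob$.
\end{lemma}
{\bf Proof.}
Let $x\in\Omega$, $s>0$ and $E:=\{\xi\in\dO:\Theta(\xi)>s\}$. Write $\omega^x$ for the law of $X_\tau$ on $\{\tau<\infty\}$. It suffices to show that
\begin{equation}\label{eq:2.7}
\omega^x(E)\le C\Theta(x)/s,
\end{equation}
because then $H(\Theta^p)(x)\le\int_0^\infty ps^{p-1}\min\{1,C\Theta(x)/s\}\,ds\le C\Theta(x)^p$.

Choose a maximal $r/4$-separated set $\{\xi_j\}\subset E$. The sets $\Gamma^j:=\Gamma_{r/4}(\xi_j)$ cover $E$ and have bounded overlap. If $|x-\xi_j|\le2r$ for some $j$, then \eqref{eq:2.7} follows from \eqref{eq:2.5}. So we assume that $|x-\xi_j|>2r$ for all $j$.

Let $B_j\subset\Omega_r(\xi_j)$ be a closed ball of radius $\kappa r/2$ at distance at least $\kappa r$ from $\dO$. Let $A_j$ be the event that $X$ hits $B_j$ before $\tau$. By \eqref{eq:2.4} we have $Y\ge cs$ on $B_j$.

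The functions $\omega^y(\Gamma^j)$ and $\PP_y(A_j)$ of $y$ are harmonic outside $\overline{B(\xi_j,r)}$ and vanish on that part of $\dO$. The first is at most $1$. By Harnack chains, the second is at least $c$ at points of $\Omega_{4r}(\xi_j)$ with $d(y)\ge\delta r$. Hence (H$_2$) gives $\omega^y(\Gamma^j)\le C\PP_y(A_j)$ on $\Omega\cap\partial B(\xi_j,2r)$. By the strong Markov property, the same inequality holds at $y=x$.

Furthermore, $\omega^y(\Gamma^j)\ge c$ on $B_j$ by (H$_1$) and Harnack's inequality. Using the strong Markov property again, we see that
$$
\omega^x(E)\le C\sum_j\PP_x(A_j,\ \tau<\infty,\ X_\tau\in\Gamma^j)\le C\,\PP_x\Big(\bigcup_jA_j\Big)\le\frac{CY(x)}s.
$$
The last inequality holds because $Y$ is nonnegative and superharmonic. Thus \eqref{eq:2.7} is proved.
$\Box$

\section{Proof of Theorem~\ref{T1}}
Let $k\in\{1,h\}$ if $\eps>0$, and $k=h$ if $\eps=0$. Let $\cX_k$ be the Banach space of pairs $F=(\varphi,\varphi_b)$ with norm
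$$
\|F\|_k:=\max\{\|\varphi/k\|_{L^\infty(\Omega)},\|\varphi_b\|_{L^\infty(\dO)}\}.
$$
A function $w\in C(\Ob)$ is identified with $(w|_\Omega,w|_{\dO})$. We look for $w\in\cX_k\cap C(\Ob)\cap H^1_{\rm loc}(\Ob)$ satisfying
\begin{equation}\label{eq:3.1}
\eps\lambda w-\Delta w=\eps\varphi\quad\mbox{in }\Omega,\qquad
\lambda w+\partial_\nu w=\varphi_b\quad\mbox{on }\dO.
\end{equation}

\begin{lemma}\label{L6}
Let $\theta\in(\pi/2,\pi)$. There is $K=K(N,M,\theta)\ge1$ such that, for $\eps\ge0$, $F\in\cX_k$ and
$$
\lambda\in\Sigma_\eps:=\{\lambda\ne0:\ |\arg\lambda|\le\theta,\ |\lambda|\ge K/\ell_\eps\},
$$
problem \eqref{eq:3.1} has a unique solution $w=R_\eps(\lambda)F$. It is holomorphic in $\lambda$, and
\begin{equation}\label{eq:3.2}
\|R_\eps(\lambda)F\|_k\le C|\lambda|^{-1}\|F\|_k.
\end{equation}
For real $\lambda\in\Sigma_\eps$, the operator $\lambda R_\eps(\lambda)$ is a positive contraction on $\cX_k$.
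\end{lemma}
{\bf Proof.}
Let $w$ be any solution with $\|F\|_k\le1$, and put $b:=\sup_{\dO}|w|$. Lemma~\ref{L3} gives $\|w\|_k\le C(b+|\lambda|^{-1})$. We apply Lemma~\ref{L2} at each boundary point, with $R=K_1/|\lambda|$ and $f=\eps(\varphi-\lambda w)$. Provided that $R\le r_0$, we get
$$
b\le C\Big(K_1^{-\alpha}+\frac{K_1^2\eps}{|\lambda|}\Big)\big(b+|\lambda|^{-1}\big)+C|\lambda|^{-1}.
$$
Since $\eps/|\lambda|\le1/K$, we can absorb $b$ by choosing first $K_1$ and then $K\ge K_1$ large. This proves \eqref{eq:3.2} and uniqueness.

Next let $\lambda$ be real, $\eps>0$ and $F\ge0$. If $F$ has bounded support, the Lax--Milgram theorem in $\{w\in H^1(\Omega):w|_{\dO}\in L^2(\dO)\}$ gives a solution. Truncation shows that $0\le\lambda w\le\|F\|_1$. For general $F\ge0$ we pass to a monotone limit, using Caccioppoli's inequality. The limit is continuous by Lemma~\ref{L1}(iii), and the maximum principle in $\Omega$ gives $\lambda w\le k\|F\|_k$. For $\eps=0$ we take a limit, as $\eps\to0$, of the solutions with data $(0,\varphi_b)$.

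Finally, suppose that \eqref{eq:3.1} is solvable for all $F$ at some $\lambda\in\Sigma_\eps$. The problem at $\lambda'$ is equivalent to $w=R_\eps(\lambda)(F+(\lambda-\lambda')w)$. By \eqref{eq:3.2}, this is solved by a Neumann series when $|\lambda'-\lambda|\le c|\lambda|$. Since $\Sigma_\eps$ is connected, we obtain existence, holomorphy and the resolvent identity in all of $\Sigma_\eps$.
$\Box$

\begin{remark}\label{R1}{\rm
For bounded $\Omega$, the boundary values of $R_0(\lambda)F$ give the resolvent of the Dirichlet-to-Neumann operator. Its semigroup is strongly continuous on $C(\dO)$ by \cite{AE}. Lemma~\ref{L6} shows that it is holomorphic of angle $\pi/2$ for every bounded Lipschitz domain. For boundaries of class $C^{1,\gamma}$ this is due to ter Elst and Ouhabaz \cite{EO}.}
\end{remark}

From now on $\theta=3\pi/4$. Let $a>0$ with $a\ge K/\ell_\eps$, and let $\gamma_a$ be the boundary of $\{|\lambda|>a,\ |\arg\lambda|<\theta\}$, oriented upwards. Define
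\begin{equation}\label{eq:3.3}
T_\eps(t)F:=\frac1{2\pi i}\int_{\gamma_a}e^{\lambda t}R_\eps(\lambda)F\,d\lambda,\qquad t>0.
\end{equation}
This does not depend on $a$. If $a=K_*/t$ with $K_*\ge1$, then
\begin{equation}\label{eq:3.4}
\int_{\gamma_a}|e^{\lambda t}|\,|d\lambda|\le C(K_*)\,t^{-1}.
\end{equation}
By \cite[Theorem 2.6.1]{ABHN}, $T_\eps$ is analytic in $t>0$ and has Laplace transform $R_\eps$. The resolvent identity and uniqueness of the Laplace transform give $T_\eps(t+s)=T_\eps(t)T_\eps(s)$. The Post--Widder formula \cite[Theorem 1.7.7]{ABHN} reads
$$
T_\eps(t)F=\lim_{n\to\infty}\big[\tfrac ntR_\eps(\tfrac nt)\big]^{n+1}F.
$$
Hence $T_\eps(t)$ is a positive contraction on $\cX_k$.

Let $\eps>0$ and let $\lambda$ be real. Then $\lambda R_\eps(\lambda)1=1$, and $R_\eps(\lambda)F\ge\eps R_D(\eps\lambda)\varphi$ for $F\ge0$ by the maximum principle. Therefore
\begin{equation}\label{eq:3.5}
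T_\eps(t)1=1,\qquad T_\eps(t)F\ge S_1(t/\eps)\varphi\quad\mbox{for }F\ge0.
\end{equation}
On data with bounded support, the Lax--Milgram construction shows that $R_\eps(\lambda)$ is symmetric with respect to the measure $\eps\,dx+d\sigma$. By uniqueness of the Laplace transform, so is $T_\eps(t)$.

\begin{lemma}\label{L7}
The function $u_\eps(t)=T_\eps(t)F$ is the unique solution in the sense of Definition~{\rm\ref{Def}}.
\end{lemma}
{\bf Proof.}
We have $U(t)=\frac1{2\pi i}\int_{\gamma_a}e^{\lambda t}\lambda^{-1}R_\eps(\lambda)F\,d\lambda$, and the integral converges in $H^1_{\rm loc}(\Ob)$ by Caccioppoli's inequality. Multiplying the weak form of \eqref{eq:3.1} by $e^{\lambda t}/(2\pi i\lambda)$ and integrating over $\gamma_a$, we obtain \eqref{eq:1.4}.

Conversely, take a solution with zero data and let $t_0>0$. By \eqref{eq:1.4} and Caccioppoli's inequality, $U$ is continuous in $t$ with values in $H^1_{\rm loc}(\Ob)$. Integrating \eqref{eq:1.4} against $e^{-\lambda t}$ gives, for large real $\lambda$,
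$$
\int_0^{t_0}e^{\lambda(t_0-t)}U(t)\,dt=-R_\eps(\lambda)U(t_0).
$$
The right side is bounded as $\lambda\to\infty$. This forces $U=0$ on $(0,t_0)$ by \cite[Chapter 4, Lemma 1.1]{P}.
$\Box$\vspace{5pt}

We now fix $\eps>0$ and $0<t\le\Lambda\ell_\eps$, and set
$$
z:=\eps/t,\qquad r:=\min\{t,r_0\},\qquad Y:=Y_z,\qquad\Theta:=\Theta_\eps(\cdot,t).
$$
Then $t/\Lambda\le r\le t$ and $zr^2\le\Lambda$. Applying \eqref{eq:2.5} along a segment, we get
\begin{equation}\label{eq:3.6}
\Theta(x)\le C\Theta(\xi)\qquad\mbox{if }\xi\in\dO\mbox{ and }|x-\xi|=d(x)\le\Lambda t.
\end{equation}
The next lemma reduces all upper bounds to the choice of a supersolution.

\begin{lemma}\label{L8}
Let $A\ge1$, and let $W\in C(\Ob)$ satisfy
\begin{equation}\label{eq:3.7}
W\ge Y,\qquad zW-\Delta W\ge0\ \mbox{ in }\Omega,\qquad
\sup_{\Omega_r(\xi)}W\le AW(\xi)\ \mbox{ for }\xi\in\dO.
\end{equation}
Then $\cE_\eps(\cdot,t)\le CW$ in $\Ob$.
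\end{lemma}
{\bf Proof.}
Let $\|F\|_h\le1$, $K_*\ge K\Lambda$ and $\lambda\in\gamma_{K_*/t}$. Then $\lambda\in\Sigma_\eps\subset\Sigma_0$. The function
$$
v:=t^{-1}\big(R_\eps(\lambda)F-R_0(\lambda)F\big)
$$
satisfies $\Delta v=z(\lambda R_\eps(\lambda)F-\varphi)$ in $\Omega$ and $\lambda v+\partial_\nu v=0$ on $\dO$. By \eqref{eq:3.2} and $|\lambda|t\ge1$, we have $|v|\le Ch$ and $|\Delta v|\le Czh$. Hence $|zv-\Delta v|\le Czh$.

By \eqref{eq:3.7} and \eqref{eq:2.5}, $W\ge czr^2$ on $\dO$. Thus $\mu:=\sup_{\dO}|v|/W$ is finite. The maximum principle gives
$$
|v|\le CY+\mu W\le(C+\mu)W\quad\mbox{in }\Ob.
$$
Lemma~\ref{L2} with $R=r$ now yields, for $\xi\in\dO$,
$$
|v(\xi)|\le C(K_*/\Lambda)^{-\alpha}(C+\mu)AW(\xi)+Czr^2.
$$
Here the constants do not depend on $K_*$. Choosing $K_*$ large, we obtain $\mu\le C$, and so $|v|\le CW$. The assertion follows from \eqref{eq:3.3} and \eqref{eq:3.4}.
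$\Box$\vspace{5pt}

For the lower bound we need to know that positivity spreads along the boundary, uniformly in $\eps$. We derive this from H\"older continuity, in the spirit of Nash's argument (see \cite{FS}).

\begin{lemma}\label{L9}
There is $\varrho\in[ct,r]$ such that, for $\xi\in\dO$, $t'\in[t/4,t]$ and $0\le F=(\varphi,\varphi_b)\in\cX_1$,
$$
\inf_{\Gamma_\varrho(\xi)}T_\eps(t')F\ge c\av_{\Gamma_\varrho(\xi)}\varphi_b.
$$
\end{lemma}
{\bf Proof.}
Let $0<s\le\delta\ell_\eps$, where $\delta\le1/K$ will be chosen below. Then we may use the contour $\gamma_{1/s}$. If $\|F\|_1\le1$ and $\lambda\in\gamma_{1/s}$, the function $w=R_\eps(\lambda)F$ satisfies $|w|\le Cs$, $|\Delta w|\le C\eps$ and $|\partial_\nu w|\le C$. Since $\eps s\le1$, Lemma~\ref{L1}(iii) and \eqref{eq:3.4} give
\begin{equation}\label{eq:3.8}
|T_\eps(s)F(x)-T_\eps(s)F(\xi)|\le C(|x-\xi|/s)^{\alpha_2}\|F\|_1,\qquad x,\xi\in\dO.
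\end{equation}
Let $L\ge1$, $L\delta\le1$ and $\Gamma:=\Gamma_{Ls}(\xi)$. For $F=(1,1-\chi_\Gamma)$, Lemma~\ref{L2} with $R=Ls$ and $g=0$ gives $|w(\xi)|\le Cs(L^{-\alpha}+L^2\delta)$. We choose $L$ large and then $\delta$ small. By \eqref{eq:3.4} and \eqref{eq:3.5} we obtain
\begin{equation}\label{eq:3.9}
T_\eps(s)(0,\chi_\Gamma)(\xi)\ge\tfrac34.
\end{equation}

If $E_n\subset\Gamma$ decrease to the empty set, then the functions $T_\eps(s)(0,\chi_{E_n})$ decrease on $\dO$, and they tend weakly to $0$ by symmetry. By \eqref{eq:3.8} they tend to $0$ at every point of $\dO$. Hence, for each $x\in\dO$, there is $0\le p_x\in L^1(\Gamma)$ such that
$$
T_\eps(s)(0,g)(x)=\int_\Gamma p_xg\,d\sigma
$$
for bounded $g$ vanishing outside $\Gamma$. By \eqref{eq:3.8} there is $\kappa_1=\kappa_1(N,M)\in(0,1)$ such that $\|p_x-p_\xi\|_{L^1(\Gamma)}\le1/4$ for $x\in\Gamma_{\kappa_1s}(\xi)$. For such $x$, \eqref{eq:3.9} and the Cauchy--Schwarz inequality imply
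$$
\int_\Gamma p_xp_\xi\,d\sigma\ge\frac1{\sigma(\Gamma)}\Big(\int_\Gamma\min\{p_x,p_\xi\}\,d\sigma\Big)^2\ge cs^{1-N}.
$$
Let $F\ge0$ and $g:=\varphi_b\chi_{\Gamma_{\kappa_1s}(\xi)}$. We use positivity, the semigroup property and symmetry, the last with $\min\{p_\xi,n\}$ in place of $p_\xi$ and $n\to\infty$. This gives
\begin{equation}\label{eq:3.10}
\begin{split}
T_\eps(2s)F(\xi)&\ge\int_\Gamma p_\xi\,T_\eps(s)(0,g)\,d\sigma
=\int_\Gamma g(x)\int_\Gamma p_xp_\xi\,d\sigma\,d\sigma(x)\\
&\ge cs^{1-N}\int_{\Gamma_{\kappa_1s}(\xi)}\varphi_b\,d\sigma.
\end{split}
\end{equation}

Now put $n:=\lceil\Lambda/\delta\rceil$, $s:=t'/(2n)$ and $\varrho:=\kappa_1t/(16n)$. Then $s\le\delta\ell_\eps$, and $\Gamma_\varrho(\xi)\subset\Gamma_{\kappa_1s}(x)$ for all $x\in\Gamma_\varrho(\xi)$. Applying \eqref{eq:3.10} at these points, we get $\inf_{\Gamma_\varrho(\xi)}T_\eps(2s)F\ge c\av_{\Gamma_\varrho(\xi)}\varphi_b$. Iterating $n$ times proves the lemma.
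$\Box$

\begin{lemma}\label{L10}
Let $m(s):=T_\eps(s)(h,0)$, and let $\varrho$ be as in Lemma~{\rm\ref{L9}}. Then
\begin{equation}\label{eq:3.11}
\inf_{\Gamma_\varrho(\xi)\times[t/2,t]}m\ge c\,\Theta(\xi),\qquad\xi\in\dO.
\end{equation}
Furthermore, $m(x,t)\ge c\,\Theta(x)$ if $d(x)\le\Lambda t$.
\end{lemma}
{\bf Proof.}
Denote the infimum in \eqref{eq:3.11} by $I$. The semigroup property and Lemma~\ref{L9} give
\begin{equation}\label{eq:3.12}
\av_{\Gamma_\varrho(\xi)}m(s)\le CI\qquad\mbox{for }0<s\le t/4.
\end{equation}
Set $U:=\int_0^{t/4}m(s)\,ds$. Since $S_1(s)h$ is nonincreasing in $s$, it follows from \eqref{eq:2.2} and \eqref{eq:3.5} that
\begin{equation}\label{eq:3.13}
Y\le\frac z{1-e^{-1/4}}\int_0^{1/(4z)}S_1(s)h\,ds\le\frac{5U}t.
\end{equation}
Since $0\le m\le h$, identity \eqref{eq:1.4} shows that
$$
-\Delta U=\eps(h-m(t/4))\ge0\quad\mbox{in }\Omega,\qquad\partial_\nu U=-m(t/4)\quad\mbox{on }\dO.
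$$
Let $Q:=Q_\varrho(\xi)$, and let $w\in H^1(Q)$ be the harmonic function with
$$
\partial_\nu w+\varrho^{-1}w=m(t/4)\chi_{\dO}\quad\mbox{on }\partial Q.
$$
Then $w\ge0$. Testing with $1$ and using \eqref{eq:3.12}, we get $\int_{\partial Q}w\,d\sigma\le C\varrho^NI$. The function $U+w$ is nonnegative and superharmonic in $Q$, and $\partial_\nu(U+w)=-\varrho^{-1}w\ge-\varrho^{-1}(U+w)$ on $\Gamma_{2\kappa\varrho}(\xi)$. With $\varrho':=2\kappa^2\varrho$, Lemma~\ref{L1}(ii) and \eqref{eq:3.12} yield
$$
\av_{\Omega_{\varrho'}(\xi)}U\le C\inf_{\Omega_{\varrho'}(\xi)}(U+w)\le C\av_{\Gamma_{\varrho'}(\xi)}(U+w)\le CtI.
$$
By \eqref{eq:3.13} and \eqref{eq:2.4}, the left side is at least $ct\,\Theta(\xi)$. This proves \eqref{eq:3.11}.

Now let $x\in\Omega$, $\xi\in\dO$ and $|x-\xi|=d(x)\le\Lambda t$. The function $m$ is a bounded nonnegative solution of $\eps\partial_tm=\Delta m$, continuous up to the boundary. Optional stopping gives
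\begin{equation}\label{eq:3.14}
m(x,t)\ge\EE_x\big[m(X_\tau,t-\eps\tau);\,\eps\tau\le t/2\big]\ge I\,\PP_x\big(\tau\le t^2/(2\Lambda),\ X_\tau\in\Gamma_\varrho(\xi)\big),
\end{equation}
where we used $\eps t\le\Lambda$. Consider the polygonal path from $x$ to $\xi$, and then to the centre of a ball of radius $\kappa\varrho/2$ in $B(\xi,\varrho/2)\setminus\Ob$. Run it at constant speed in time $t^2/(2\Lambda)$. Its length is at most $Ct$. By scaling and the Cameron--Martin formula, $X$ stays within distance $\kappa\varrho/4$ of this path with probability at least $c$. Since $B(x,d(x))\subset\Omega$, on this event $X$ leaves $\Omega$ through $\Gamma_\varrho(\xi)$. Thus $m(x,t)\ge cI$, and \eqref{eq:3.6} completes the proof.
$\Box$\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{T1}.}
Existence, uniqueness and the uniform bound follow from Lemma~\ref{L7} and the contraction property. For the data $(h,0)$ we have $u=0$. Hence Lemma~\ref{L10} gives the lower bounds in (a), (b) and (c). For the upper bounds we apply Lemma~\ref{L8} three times.

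For (a), let $p=1-\eta$ and $W:=Y+H(\Theta^p)$. Then $W=\Theta^p$ on $\dO$, and $W\le C\Theta^p$ in $\Ob$ by Lemma~\ref{L5}. Together with \eqref{eq:2.5}, this verifies \eqref{eq:3.7}. Thus $\cE_\eps\le C\Theta^p$.

For (b), the function $W:=Y+\rho_\eps(t)h$ satisfies \eqref{eq:3.7} with $A=2$. By \eqref{eq:3.6}, $W(x)\le C\rho_\eps(t)$ if $d(x)\le\Lambda t$.

For (c), we have $h\equiv1$ and $r=t$. Let $e_N$ be the vertical direction of the epigraph and set $W(x):=Y(x+te_N)$. Then $zW-\Delta W=z$. Since $W\ge0=Y$ on $\dO$, the maximum principle gives $W\ge Y$. Moreover $d(x+te_N)\ge t/\sqrt{1+M^2}$, so $W\asymp\Theta$ in $\Ob$ by \eqref{eq:2.4}. In view of \eqref{eq:2.5}, condition \eqref{eq:3.7} holds, and $\cE_\eps\le C\Theta$.
$\Box$

\begin{remark}\label{R2}{\rm
Assertion (a) fails for $\eta=0$ in the half-plane with a channel,
$$
\Omega=\{x_1<0\}\cup(\R\times(0,\pi))\subset\R^2.
$$
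Take $t=1$, fix $\Lambda\ge\max\{2,1/r_0\}$, and put $y_\eps:=Y_\eps(1,\pi/2)$. Comparison with the half-plane and \eqref{eq:2.6} give $y_\eps\ge c\,\eps^{1/2}$. By Lemma~\ref{L4}, $Y_\eps\le Cy_\eps$ on the cross-section $x_1=1$, and $Y_\eps\ge cy_\eps$ on its middle half. Separation of variables in the channel then gives
$$
cy_\eps e^{-x_1}\le\Theta_\eps(x,1)\le C(y_\eps e^{-x_1}+\eps)\qquad\mbox{for }x\in\Ob,\ x_1\ge3.
$$
Let $x^L:=(L,\pi/2)$ with an integer $L\ge4$. Comparison with $e^{-x_1}\sin x_2$ shows that $\omega^{x^L}([j,j+1]\times\{0\})\ge ce^{j-L}$ for $3\le j\le L-1$. By \eqref{eq:3.11} and the first inequality in \eqref{eq:3.14},
$$
\liminf_{\eps\to0}\frac{\cE_\eps(x^L,1)}{\Theta_\eps(x^L,1)}\ge c\,e^L\sum_{j=3}^{L-1}e^{-j}e^{j-L}=c(L-3).
$$
The right side is unbounded in $L$, although $d(x^L)=\pi/2$.}
\end{remark}

\section{Proofs of the corollaries and of Theorem~\ref{T2}}
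{\bf Proof of Corollary~\ref{C1}.}
By \eqref{eq:1.3} and Dini's theorem, $Y_z\to0$ locally uniformly in $\Ob$ as $z\to0$. So the convergence follows from Theorem~\ref{T1}(a). If $h\equiv1$, this covers all bounded data. If $h\not\equiv1$, take $\varphi=1-h$ and $\varphi_b=0$. Then $u=0$, whereas \eqref{eq:3.5} gives
$$
u_\eps(t)\ge S_1(t/\eps)(1-h)=\PP_\cdot(\tau=\infty)=1-h
$$
for all $\eps>0$.
$\Box$\vspace{5pt}

\noindent
{\bf Proof of Corollary~\ref{C2}.}
Here the constants may depend on $\Omega$, $x_0$ and $\mathcal K$. Choose $\Lambda$ so that $t\le\Lambda\min\{r_0,1\}$ and $d(x)\le\Lambda t$ on $\mathcal K$. By \eqref{eq:1.3},
$$
\min\{1,a\}Y_z\le Y_{az}\le\max\{1,a\}Y_z\qquad\mbox{for }a>0.
$$
Together with \eqref{eq:2.4} and \eqref{eq:2.6}, this gives $\Theta_\eps(x,t)\asymp Y_\eps(x_0)$ on $\mathcal K$. If $\dO$ is compact, then also $\rho_\eps(t)\asymp Y_\eps(x_0)$. The first assertion now follows from Theorem~\ref{T1}. It remains to estimate $Y_\eps$.

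If $\Omega$ is bounded, then $Y_\eps\le\eps\,\EE_\cdot\tau\le C\eps$ in $\Omega$, and $Y_\eps(x_0)\ge c\eps$ by \eqref{eq:2.3}.

In case (b) we may assume that $B(0,a_1)\subset\R^N\setminus\Omega\subset B(0,a_2)$ and $|x_0|>a_2$. We have $h\asymp|x|^{2-N}$ in $\Omega$, and $R_D$ is monotone in the domain. By \eqref{eq:2.2}, $Y_\eps(x_0)$ therefore lies, up to constants, between its values for the exteriors of the two balls. For the exterior of $B(0,a)$ and $n:=N/2-1$,
$$
Y_\eps(x)=\Big(\frac a{|x|}\Big)^{2n}\Big(1-\frac{f(\sqrt\eps\,|x|)}{f(\sqrt\eps\,a)}\Big),\qquad f(s):=s^nK_n(s),
$$
where $K_n$ is the modified Bessel function. As $s\to0$, the quantity $-sf'(s)/f(s)=sK_{n-1}(s)/K_n(s)$ has order $1/|\log s|$, $s$, $s^2|\log s|$ and $s^2$ for $N=2$, $3$, $4$ and $N\ge5$, respectively. This gives the stated rates. For $N\ge3$, comparison with the heat kernel of $\R^N$ gives $S_1(s)h\le C(1+s)^{1-N/2}$. By \eqref{eq:2.2}, $\sup_\Omega Y_\eps$ then has the same order as $Y_\eps(x_0)$. The uniform upper bounds follow from Theorem~\ref{T1}(b).

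In case (c), $\PP_{x_0}(\tau>s)\asymp(1+s)^{-\beta/2}$ by \cite{BS}. Inserting this into \eqref{eq:2.2} completes the proof.
$\Box$\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{T2}.}
Let $a:=x_N+t$, and let $e^{s\Delta'}$ be the heat semigroup of $\R^{N-1}$. Set
$$
q(b,s):=\frac b{\sqrt{4\pi s^3}}e^{-\frac{b^2}{4s}},\qquad
q_\eps(s):=q(a-\eps s,s)\chi_{\{\eps s<t\}}\quad(\eps\ge0).
$$
Then $\int_0^\infty q(b,s)\,ds=1$ for $b>0$. We use the representation
\begin{equation}\label{eq:4.1}
T_\eps(t)(0,\varphi_b)(x)=\int_0^\infty q_\eps(s)\,[e^{s\Delta'}\varphi_b](x')\,ds.
\end{equation}
For $\eps>0$ this is the formula of \cite{IKK1} (see also \cite[Theorem 1.1]{IKK2}) after a change of variable. For $\eps=0$ it is the subordination formula for the Poisson kernel.

For $\eps>0$ we have
$$
\frac d{ds}\Big[e^{\eps a}\,{\rm erfc}\Big(\frac{a+\eps s}{2\sqrt s}\Big)\Big]=q(a-\eps s,s).
$$
Hence $\int_0^\infty q_\eps\,ds=1-m$, and $T_\eps(t)(1,0)(x)=m$ by \eqref{eq:3.5}. The data $(1,-1)$ give $u_\eps-u=2m$, which proves the lower bound in \eqref{eq:1.5}. On the other hand, positivity and \eqref{eq:4.1} give
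$$
\cE_\eps(x,t)\le m+\int_0^\infty|q_\eps-q_0|\,ds=2m+2\int_0^\infty(q_\eps-q_0)_+\,ds.
$$
We claim that the last integral is at most $\eps a$. This is clear if $\eps a\ge1$, so let $\eps a<1$. The function $q(\cdot,s)$ increases on $(0,\sqrt{2s})$. Thus $q_\eps(s)\le q_0(s)$ for $s\ge a^2/2$. For $s<a^2/2$ we have $\eps s\le a/2$, and for $b\in[a/2,a]$,
$$
-\partial_bq(b,s)\le\frac{a^2}{2s}\,\frac1{\sqrt{4\pi s^3}}\,e^{-\frac{a^2}{16s}}=\frac as\,q(a/2,s).
$$
Therefore $(q_\eps-q_0)_+\le\eps a\,q(a/2,s)$. This proves the claim and \eqref{eq:1.5}.

Finally, $0\le\eps a\le y^2$. Hence $m\ge1-e^{y^2}{\rm erfc}(y)\ge c\min\{1,y\}$, and $m=2\pi^{-1/2}y+O(y^2)$ for $y\le1$. Since $\cE_\eps\le2$, the remaining assertions follow.
$\Box$

\begin{thebibliography}{99}
\bibitem{ABHN} W. Arendt, C. J. K. Batty, M. Hieber and F. Neubrander, {\it Vector-valued Laplace Transforms and Cauchy Problems}, 2nd ed., Birkh\"auser, 2011.
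\bibitem{AE} W. Arendt and A. F. M. ter Elst, The Dirichlet-to-Neumann operator on $C(\partial\Omega)$, arXiv:1707.05556.
\bibitem{BS} R. Ba\~nuelos and R. G. Smits, Brownian motion in cones, Probab. Theory Related Fields {\bf 108} (1997), 299--319.
\bibitem{BGS} D. L. Burkholder, R. F. Gundy and M. L. Silverstein, A maximal function characterization of the class $H^p$, Trans. Amer. Math. Soc. {\bf 157} (1971), 137--153.
\bibitem{Da} B. E. J. Dahlberg, On the Poisson integral for Lipschitz and $C^1$-domains, Studia Math. {\bf 66} (1979), 13--24.
\bibitem{Dv} E. B. Davies, {\it Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.
\bibitem{EO} A. F. M. ter Elst and E. M. Ouhabaz, Analyticity of the Dirichlet-to-Neumann semigroup on continuous functions, arXiv:1707.07718.
\bibitem{FS} E. B. Fabes and D. W. Stroock, A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash, Arch. Rational Mech. Anal. {\bf 96} (1986), 327--338.
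\bibitem{FIK} M. Fila, K. Ishige and T. Kawakami, The large diffusion limit for the heat equation with a dynamical boundary condition, Commun. Contemp. Math. {\bf 23} (2021); arXiv:1806.06308.
\bibitem{FIKL1} M. Fila, K. Ishige, T. Kawakami and J. Lankeit, Rate of convergence in the large diffusion limit for the heat equation with a dynamical boundary condition, Asymptot. Anal. {\bf 114} (2019); arXiv:1901.00017.
\bibitem{FIKL2} M. Fila, K. Ishige, T. Kawakami and J. Lankeit, The large diffusion limit for the heat equation in the exterior of the unit ball with a dynamical boundary condition, Discrete Contin. Dyn. Syst. {\bf 40} (2020); arXiv:2004.03899.
\bibitem{Gal} C. G. Gal, The role of surface diffusion in dynamic boundary conditions: where do we stand?, Milan J. Math. {\bf 83} (2015), 237--278.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
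\bibitem{IKK1} K. Ishige, S. Katayama and T. Kawakami, Fundamental solution to the heat equation with a dynamical boundary condition, arXiv:2410.08430.
\bibitem{IKK2} K. Ishige, S. Katayama and T. Kawakami, Fundamental solution and diffusion limits for the heat equation in a half-space with a diffusive dynamical boundary condition, arXiv:2604.00497.
\bibitem{JK} D. S. Jerison and C. E. Kenig, Boundary behavior of harmonic functions in non-tangentially accessible domains, Adv. Math. {\bf 46} (1982), 80--147.
\bibitem{P} A. Pazy, {\it Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, 1983.
\bibitem{St} H. B. Stewart, Generation of analytic semigroups by strongly elliptic operators, Trans. Amer. Math. Soc. {\bf 199} (1974), 141--162.
\end{thebibliography}
\end{document}
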